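# Self-Stabilization with Unsynchronized Beeps: Fast Maximal Independent Sets Require Knowledge of the Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computing a maximal independent set (MIS) from an arbitrary initial configuration is a basic task in networks whose vertices communicate by beeps. The known algorithms that take polylogarithmic time on all graphs are given a bound on the network size or the degrees, and it has been asked whether this knowledge is necessary. We show that it is necessary when the vertices are not synchronized. Under an oblivious asynchronous scheduler, every algorithm without such knowledge needs $\Omega(n/\log n)$ rounds, whatever its memory, while a degree bound $\Delta$ allows $O(\log\Delta\log n)$ rounds. Under an adaptive scheduler, even exact knowledge of $n$ leaves a lower bound of $\Omega(\sqrt{n/\log n})$ rounds. Both lower bounds are tight up to logarithmic factors. In the synchronous model, we prove a polynomial lower bound for every finite-state algorithm with inertia. This covers every finite-state algorithm whose vertices miss steps independently with any fixed positive probability.

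## 1 Introduction

Networks of cells and of very simple radio devices must organize themselves with little communication. In the beeping model [4], a vertex either emits a signal or is silent, and it learns only whether some neighbour is signalling. The standard symmetry breaking task in this model is the selection of an MIS, which also describes a patterning process in the development of the fly [2]. Such systems have no coordinated start and suffer transient faults. One therefore asks for *self-stabilizing* algorithms [5], which converge from every configuration.

The fast self-stabilizing algorithms for this task [1, 8] rely on two assumptions. All vertices move in lockstep, and each is told a bound on the network size or on degrees. The bound limits how unlikely a vertex may become to beep, so that a corrupted vertex can recover quickly. It is hard to justify when one device is to be used in every network. Giakkoupis, Turau and Ziccardi [8] asked whether a fast self-stabilizing algorithm exists that has no information about the topology. The leading candidate, the two-state process of [9], was recently shown to be slow on some graphs [3]. That result concerns a single algorithm.

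This paper answers the question negatively for unsynchronized networks. A vertex that hears beeps for a long time must fall silent, and its neighbours then cannot detect it. Yet it must respond promptly when the beeps stop. We use these two facts to make a network wake up one small part at a time, with each part keeping the rest asleep.

**Contributions:** We determine the stabilization time under asynchronous schedulers up to polylogarithmic factors, with and without knowledge of the network. We also show that finite-state algorithms are slow under independent random delays. Table 1 summarizes the results. To our knowledge, these are the first polynomial lower bounds on the stabilization time that hold for whole classes of beeping MIS algorithms.

| Scheduler | No knowledge | $n$ known |
|---|---|---|
| Oblivious (rounds) | $\Omega(n/\log n)$, $O(n\log n)$ | $O(\log^2 n)$ |
| Adaptive (rounds) | $\Omega(n/\log n)$, $O(n\log n)$ | $\Omega(\sqrt{n/\log n})$, $O(\sqrt n\log n)$ |
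| Independent stalls (steps) | $n^{\Omega(1)}$ for finitely many states | $O(\log^3 n)$ |

*Table 1: Stabilization time of MIS algorithms with beeps.*

The question in [8] was posed for the perfectly synchronous model. There we settle it only for finite-state algorithms with inertia (Assumption 2). The remaining synchronous case stays open.

**Notation:** We write $N[v]$ for the closed neighbourhood of $v$ and $\delta_s$ for the point mass at $s$. For a probability measure $\mu$ and a stochastic matrix $P$, $\mu P^t$ is the law after $t$ steps.

**Terminology:** Two vertex sets are *joined* if all edges between them are present. Following the self-stabilization literature, we call a scheduler a *daemon*.

### 1.1 Organization

Section 2 gives the model and Section 3 reviews earlier work. Section 4 states the algorithms and theorems, and Section 5 outlines the proofs. The lower bounds are proved in Section 6 and the upper bounds in Section 7. Section 8 concludes.

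## 2 Model

**Definition 1.** An *algorithm* is a list $(S,B,I,P_0,P_1)$. Here $S$ is a countable state set, $B\subseteq S$ is the set of beeping states, $I\subseteq S$ is the set of states that claim membership in the MIS, and $P_0,P_1$ are stochastic matrices on $S$.

Every vertex of a finite simple graph runs the same algorithm. A vertex *beeps* while its state is in $B$ and is *silent* otherwise. In each step, a daemon activates a set of vertices, and the others keep their states.

**Assumption 1 (One-bit feedback).** An activated vertex receives the feedback $h=1$ if some neighbour is beeping just before the step, and $h=0$ otherwise. It then moves according to $P_h$, using independent randomness.

A beeping vertex also receives feedback, so this is the full-duplex model of [8, 9].

**Definition 2.** The *synchronous* daemon activates all vertices in every step. An *oblivious* daemon fixes its activation sets in advance. An *adaptive* daemon may choose them from the past configurations. Every daemon must almost surely activate each vertex infinitely often. The steps are divided into *rounds*, each ending as soon as every vertex has been activated in it.

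**Definition 3.** An execution *has stabilized* at time $t$ if the vertices with states in $I$ form an MIS at time $t$ and this set never changes afterwards. For $d\in\{\mathrm{syn},\mathrm{obl},\mathrm{ada}\}$, let $T_d(n)$ be the least $R$ with the following property. For every graph with at most $n$ vertices, every initial configuration and every daemon of type $d$, the execution has stabilized at the end of round $R$ with probability at least $1/2$.

These quantities may be infinite. They are non-decreasing in $n$, and $T_{\rm syn}\le T_{\rm obl}\le T_{\rm ada}$.

An algorithm has *no knowledge* if the same list is used for all graphs. It *knows* $n$ if the list may depend on $n$. Since isolated vertices can be added, it makes no difference whether $n$ is the exact size or an upper bound.

## 3 Related Work

### 3.1 Algorithms with knowledge or initialization

From a common initial state, an MIS can be found with beeps in $O(\log n)$ synchronous rounds without any knowledge [10]. Afek et al. [1] gave a self-stabilizing algorithm that takes $O(\log^2N\log n)$ rounds, given $N\ge n$. Its vertices double their beeping probabilities and restart when they hear a beep, and our Algorithm 1 uses the same device. In [8], the time is reduced to $O(\log n)$ given a polynomial bound on the maximum degree, and to $O(\log n\log\log n)$ given such a bound on each vertex's own degree. All these guarantees are for synchronous rounds.

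### 3.2 Finite-state algorithms

Giakkoupis and Ziccardi [9] proved that their two-state process is polylogarithmic on cliques, on graphs of bounded arboricity and on many random graphs. They conjectured the same for all graphs. Brinker, Emek and Louidor [3] refuted the conjecture with a sequence of cliques in which subsets of graded sizes are joined to the later cliques. Our Theorem 3 also uses graded subsets, but applies to every finite-state algorithm with inertia.

Emek and Keren [6] studied the stone age model [7], where several signals are available, under the oblivious daemon of Definition 2. They obtained fast self-stabilization on graphs of bounded diameter.

### 3.3 Lower bounds and unsynchronized dynamics

The closest general lower bound is that of [1]. If an adversary wakes the vertices at times of its choice, a vertex without knowledge may need $\Omega(\sqrt{n/\log n})$ rounds after waking to decide. From that proof we take the use of staggered groups and of the first step at which a beep has positive probability. As noted in [8], the bound does not apply to self-stabilization. In our model every vertex acts in every round, so any delay has to be produced by the algorithm itself.

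Our lower bounds use hypothetical trajectories, driven by the same primitive randomness as the true ones, to avoid conditioning on the feedback. Yongacoglu, Arslan and Yüksel [12] use this device for unsynchronized learning in games. They also use inertia to bound from below the probability that agents stay put through a time window, as we do in Section 6.4.

## 4 Algorithms and Main Results

In both algorithms below, a single state called *black* beeps and claims membership. All other states are *white*.

**Algorithm 1 (Slow start).** Given a degree bound $\Delta\ge1$, put $L=\lceil2\log_2(\Delta+1)\rceil+1$. The white states are the levels $0,\dots,L$. On activation:

1. A vertex with feedback 1 moves to level 0.
2. A black vertex with feedback 0 stays black.
3. A vertex at level $i$ with feedback 0 turns black with probability $2^{i-L}$, and otherwise moves to level $i+1$.

**Algorithm 2 (Two states, parameter $p$).** On activation, a white vertex with feedback 0 turns black with probability $p$. A black vertex with feedback 1 turns white with probability $1/2$. There are no other changes.

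For $p=1/2$, Algorithm 2 is the process of [9].

### 4.1 Inertia

The following assumption is used only in Theorem 3.

**Assumption 2 (Inertia).** $P_h(s,B)>0$ for all $s\in B$ and $h\in\{0,1\}$.

It says that a vertex is never forced to stop beeping at once. The two-state process satisfies it. Now suppose that the vertices of any algorithm *stall*, missing each step independently with a fixed probability $\varepsilon\in(0,1)$. The result is a synchronous algorithm with matrices $\varepsilon\,\mathrm{Id}+(1-\varepsilon)P_h$, and this algorithm satisfies Assumption 2.

### 4.2 Theorem statements

**Theorem 1.** For every algorithm there is $c>0$ such that $T_{\rm obl}(n)\ge cn/\log n$ for all large $n$.

**Theorem 2.** There are absolute constants $c,n_0>0$ such that $T_{\rm ada}(n)\ge c\sqrt{n/\log n}$ for every $n\ge n_0$ and every algorithm.

**Theorem 3.** For every algorithm with finite $S$ that satisfies Assumption 2, there is $c>0$ such that $T_{\rm syn}(n)\ge n^c$ for all large $n$.

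Theorems 1 and 3 fix the algorithm before $n$ grows, so they concern algorithms with no knowledge. Theorem 2 allows the algorithm to be designed for the given $n$.

**Theorem 4.** Consider a graph with $n\ge2$ vertices and maximum degree at most $\Delta$, any initial configuration and any oblivious daemon. With probability at least $1-1/n$, Algorithm 1 stabilizes within $O(\log(\Delta+1)\log n)$ rounds.

**Theorem 5.** For large $n$ and $1/n\le p\le1/2$, Algorithm 2 satisfies $T_{\rm ada}(n)=O((np+1/p)\log n)$, with an absolute implied constant.

The choices $p=1/2$ and $p=n^{-1/2}$ match Theorems 1 and 2 up to logarithmic factors. A pattern of independent stalls is an oblivious daemon whose rounds last $O(\log n)$ steps with high probability. Theorems 3 and 4 therefore give the last row of Table 1.

## 5 Proof Overview

Each lower bound uses a graph built from layers, and each layer contains *jammers* and *silencers*. The jammers are adjacent to the later layers, which they keep asleep. When a layer hears silence, some of its jammers and silencers begin to beep in the same step. The silencers then supply the jammers with constant feedback 1, so the jammers fall asleep and never join the MIS. Their feedback is also unaffected by anything the later layers do.

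Under an asynchronous daemon, the silencers are simply left idle while they beep. Under the synchronous daemon, inertia keeps a few of them beeping for long enough. The synchronous case has the further difficulty that the waking times are random.

For Theorem 4, we show that a vertex raises its level only after a step in which its beep would have succeeded. For Theorem 5, we show that prolonging the execution by $O(\log n)$ rounds costs the daemon about $1/p$ undecided vertices on average.

## 6 Proofs of the Lower Bounds

### 6.1 Scripted executions

Give each vertex its own sequence of independent uniform random variables, the $i$th of which drives its $i$th activation. A *script* prescribes the feedback in some activations. Running the vertices on their variables with the prescribed feedback gives the *scripted* trajectories.

The script is *valid* up to a given time if each bit prescribed so far equals the bit determined by the states of the neighbours. On this event the actual and scripted trajectories agree, by induction on the steps.

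A *phase* is a block of steps in which every vertex is activated, so round $R$ ends no later than phase $R$. After the last specified phase, the daemon becomes synchronous. We allow random initial configurations, since a failure probability above $1/2$ is then attained by some fixed configuration.

**Lemma 1.** Let $N[z]$ be a clique, partitioned into classes of size at least 3. Suppose that at the end of phase $R$ the scripted states in $N[z]$ are independent, and identically distributed within each class. Suppose also that the script is valid until then with probability at least $19/20$. Then the execution has stabilized at the end of round $R$ with probability less than $1/2$.

*Proof.* An MIS contains exactly one vertex of $N[z]$. We bound the probability that exactly one scripted state in $N[z]$ lies in $I$. It is zero if some class lies in $I$ surely. Otherwise, let class $j$ have size $m_j$ and odds $y_j/m_j$ of lying in $I$, and put $y=\sum_j y_j$. The probability is
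$$\frac{y}{\prod_j(1+y_j/m_j)^{m_j}}\le\frac{y}{\prod_j(1+y_j/3)^3}\le\frac{y}{(1+y/3)^3}\le\frac49 .$$
Finally, $4/9+1/20<1/2$. ∎

**Lemma 2.** If $T_{\rm syn}(3)\le\ell_0$, then from any initial law a vertex with constant feedback 0 beeps at some time in $\{0,\dots,\ell_0\}$ with probability at least $1/60$.

*Proof.* Otherwise, start a triangle independently from that law and prescribe feedback 0. The script is valid for $\ell_0$ steps with probability at least $19/20$, contradicting Lemma 1. ∎

Theorems 1 and 2 use the graph $G_{R,k}$. It consists of sets $X_1,\dots,X_{R+1}$ and $Y_1,\dots,Y_R$, each of size $k\ge3$. The union $X=\bigcup_jX_j$ is a clique, $X_i$ is joined to $Y_j$ when $i\le j$, and there are no other edges. *Layer* $j$ is $X_j\cup Y_j$, with $Y_{R+1}=\varnothing$. The graph has $(2R+1)k$ vertices, and $N[z]=X$ for $z\in X_{R+1}$.

### 6.2 Proof of Theorem 1

**Lemma 3.** Either $T_{\rm obl}(n)\ge e^{cn}$ for some $c>0$ and all large $n$, or $\mu P_1^t(B)\to0$ for every law $\mu$.

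*Proof.* Suppose $\mu P_1^{t_i}(B)\ge b>0$ for some $t_0<t_1<\cdots$. Take a clique with two classes of size $\lfloor n/2\rfloor$, started independently from $\mu P_1^{t_0}$. In phase $i$, activate the first class for $t_i-t_{i-1}$ steps, and then do the same for the second. Prescribe feedback 1 throughout.

The script is valid if the idle class always contains a beeping vertex. In $R$ phases this fails with probability at most $2R(1-b)^{\lfloor n/2\rfloor}$. This is at most $1/20$ for some $R$ exponential in $n$, and Lemma 1 applies. ∎

We may now assume that $\ell_0=T_{\rm syn}(3)$ is finite and that the second alternative of Lemma 3 holds.

Fix a state $s_*$ and put $\mu_m=\delta_{s_*}P_1^m$. Let $f_m(i)$ be the probability that a vertex started from $\mu_m$, with constant feedback 0, first beeps at time $i$. Choose a subsequence of $m$ along which $f_m(i)\to f(i)$ for all $0\le i\le\ell_0$. Lemma 2 gives $\sum_if(i)\ge1/60$, and Lemma 3 gives $f(0)=0$. Let $\ell\ge1$ be the least index with $f(\ell)>0$, and put $p=f(\ell)/2$. Both $\ell$ and $p$ depend only on the algorithm.

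Given $R$, take $G_{R,k}$ with $k=\lceil\ln(200R)/p\rceil$. For integers $m>R$ and $m'\ge1$ chosen below, start the vertices of layer $j$ independently from $\mu_{m-j+1}$. Phase $j$, for $1\le j\le R$, has three parts.

- (a) Activate layer $j$ for $\ell$ steps, with prescribed feedback 0.
- (b) Activate all other vertices once, with prescribed feedback 1. No feedback is prescribed for $Y_1,\dots,Y_{j-1}$.
- (c) Activate $X_j$ for $m'$ steps, with prescribed feedback 1.

Layer $j$ has scripted law $\mu_m$ when phase $j$ begins. Consider the following events for the scripted trajectories, each required for all $j$.

- (E1) No vertex of layer $j$ beeps before part (a) of phase $j$ is complete. No vertex of layer $R+1$ beeps in the first $R$ phases.
- (E2) When part (a) of phase $j$ is complete, both $X_j$ and $Y_j$ contain a beeping vertex.
- (E3) No vertex of $X_j$ beeps from the end of phase $j$ to the end of phase $R$.

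A given vertex violates (E1) with probability at most $R\sup_{t\ge m-R}\mu_t(B)+\sum_{i<\ell}f_m(i)$. This tends to zero along the subsequence. Fix $m$ so large that (E1) fails with probability at most $1/100$ and $f_m(\ell)\ge p$. Then (E2) fails with probability at most $2R(1-p)^k\le1/100$. Finally, apply Lemma 3 to the law $\mu_mP_0^\ell$, and fix $m'$ so large that (E3) fails with probability at most $1/100$.

On these three events the script is valid:

- In (a), all neighbours of layer $j$ lie in $X\cup Y_j\cup\dots\cup Y_R$. They are silent before each step, by (E1) and (E3).
- In (b), each vertex with prescribed feedback is joined to $X_j$, which is idle and contains a beeping vertex.
- In (c), $X_j$ is joined to $Y_j$, which has been idle since (a) and contains a beeping vertex.

The scripted states in $X$ are independent, and identically distributed within each $X_j$. By Lemma 1, $T_{\rm obl}(n)>R$ whenever $n\ge(2R+1)k$. Since $k=O(\log R)$, the theorem follows. ∎

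### 6.3 Proof of Theorem 2

An algorithm that knows $n$ may raise its beeping probability slowly, so $p$ above could be tiny. An adaptive daemon avoids this by using a later step and suppressing the vertices that beep early.

**Lemma 4.** If $T_{\rm syn}(3)<\infty$, then from every state a vertex with constant feedback 1 is almost surely silent at some time.

*Proof.* Otherwise, from some state the probability $e_t$ of beeping at all times $0,\dots,t$ decreases to a limit $e_\infty>0$. Since $e_\infty/e_t\to1$, the Markov property gives a state from which the vertex beeps forever with probability at least $0.99$. Start a triangle in that state and prescribe feedback 1. The script is valid forever with probability at least $0.97$, so Lemma 1 gives $T_{\rm syn}(3)=\infty$. ∎

Let $R\ge1$, $k=\lceil60R\ln(200R)\rceil$ and $n\ge(2R+1)k$. We suppose that $T_{\rm ada}(n)\le R$ and derive a contradiction, which proves the theorem.

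To *quiet* a vertex is to activate it with feedback 1 once, and then repeatedly until it is silent. By Lemma 4, quieting defines a stochastic matrix $Q$. Fix $s_*$ and put $\mu=\delta_{s_*}Q^{R+1}$, so that $\mu(B)=0$. By Lemma 2, there is $\ell\in\{1,\dots,R\}$ such that a vertex started from $\mu$, with constant feedback 0, first beeps at time $\ell$ with probability at least $p=1/(60R)$.

We script $G_{R,k}$ over phases indexed by integers. A vertex of layer $j$ starts in $s_*$ at the beginning of phase $j-\ell-R\le0$. It is *in training* in phase $r$ if $j-\ell<r\le j$ and none of its earlier training steps ended in $B$.

- A vertex that is not in training is quieted.
- A vertex in training takes one step with feedback 0. It is then quieted, unless it will be in training in phase $r+1$.
- As an exception, the script of $Y_j$ ends after the training steps of phase $j$.

Thus every scripted vertex is silent at the end of each phase, and each layer begins training with law $\mu$. The phases $r\le0$ are fictitious. They only generate the initial configuration and the initial list of vertices in training. We fix both by averaging and give them to the daemon.

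The daemon carries out phase $r$, for $1\le r\le R$, as follows.

- (a) Activate all vertices in training, in one step.
- (b) Quiet, one at a time, the vertices outside $X_r$ that are due to be quieted.
- (c) Quiet the vertices of $X_r$, one at a time.
- (d) Activate $Y_1\cup\dots\cup Y_r$ once.

Every vertex is activated in this phase. With probability at least $1-2R(1-p)^k\ge0.99$, for every $r$ both $X_r$ and $Y_r$ contain a beeping vertex after (a). If this ever fails, the daemon becomes synchronous.

Otherwise the script is valid. The vertices in training belong to layers $j\ge r$. Their neighbours lie in $X\cup Y_r\cup\dots\cup Y_R$, which is silent before (a). The vertices treated in (b) are joined to $X_r$, and those treated in (c) are joined to $Y_r$.

The scripted trajectory of each vertex of $X$ depends only on its layer and its own random variables. Lemma 1 therefore gives $T_{\rm ada}(n)>R$, a contradiction. ∎

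### 6.4 Proof of Theorem 3

Let $\kappa=|S|$, and let $\pi\in(0,1/2]$ be a lower bound on the positive entries of $P_0$ and $P_1$. Put $\rho(u)=(1-\pi^\kappa)^{\lfloor u/\kappa\rfloor}$. A state is *dormant* if it is recurrent for $P_1$. It is *live* if $B$ can be reached from it under $P_1$ in zero or more steps.

**Lemma 5.** Either $T_{\rm syn}(n)\ge e^{cn}$ for some $c>0$ and all large $n$, or the following hold.

- (F1) Under any fixed feedback sequence, a beeping vertex keeps beeping for $u$ more steps with probability at least $\pi^u$.
- (F2) From any state, a vertex beeps after $\kappa$ steps of feedback 0 with probability at least $\pi^\kappa$.
- (F3) Under constant feedback 1, a live vertex is live after one step with probability at least $\pi$, and beeps after $\kappa$ steps with probability at least $\pi^\kappa$. A vertex that is not live never becomes live. Any vertex is non-dormant after $u$ steps with probability at most $\rho(u)$.
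- (F4) Dormant states lie in neither $B$ nor $I$. In particular, they are not live.

*Proof.* (F1) follows from Assumption 2. (F3) follows from (F1), since shortest paths in $S$ have length less than $\kappa$. If $B$ is unreachable under $P_0$ from some state, Lemma 2 gives $T_{\rm syn}(3)=\infty$. Otherwise (F2) follows in the same way as (F3).

For (F4), let $\nu$ be the stationary law of a recurrent class of $P_1$. If $\nu(B)>0$, start an $n$-clique independently from $\nu$ and prescribe feedback 1. At each time, fewer than two vertices beep with probability $e^{-\Omega(n)}$. Lemma 1 then gives an exponential lower bound.

If $\nu(B)=0<\nu(I)$, start a clique of size $\lfloor n/2\rfloor$ independently from $\nu$. Join it to an independent set of the same size, started in $B$. Prescribe feedback 1 for the clique and 0 for the independent set. By (F1) and (F2), each vertex of the independent set beeps at each time with probability at least $\pi^\kappa$. So, with probability tending to 1, the script is valid for $e^{\Omega(n)}$ steps, and two vertices of the clique claim membership at the end of them. ∎

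Assume (F1)–(F4). Fix a recurrent class of $P_1$, with stationary law $\nu$ and least positive mass $\nu_{\min}$.

**Parameters.** Choose a positive integer $q'$ with $(1-\pi^\kappa)^{q'}\le\pi^2$, and put $q=1+\kappa q'$. Then $\rho((q-1)u)\le\pi^{2u}$ for all integers $u\ge0$. For a large integer $R$, define in turn:

- $D$, the least integer with $D\ge\kappa$ and $\rho(D-\kappa)\le R^{-3}$;
- $g=\nu_{\min}\pi^D$ and $K=\lceil2\pi^{-D}\rceil$;
- $W$, the least positive integer with $\pi^W\le g\pi^D/(4(R+1)K^{q-1})$;
- $k_d=\lceil R\pi^{-W}/g\rceil\,K^{\min(d,q)-1}$ for $d\ge1$;
- $H$, the least positive integer with $(R+1)^2k_q\,\rho(H)\le1/R$;
- $M=\lceil R\pi^{-H-\kappa}/g\rceil$.

Then $D,W,H=O(\log R)$ and $k_q,M=R^{O(1)}$. Since $k_q\le2R\pi^{-W}K^{q-1}/g$, we also have
$$(R+1)\,k_q\,\rho((q-1)W)\le\tfrac12\pi^DR.\tag{1}$$

**The graph.** For $0\le j\le R$, layer $V_j$ consists of a set $Y_j$ of $M$ silencers and of sets $X_{j,r}$ of $k_{r-j}$ jammers, for $j<r\le R+1$. The last layer is $V_{R+1}=\{z\}$. Each $X_{j,r}$ is joined to $Y_j$ and to $V_r$, and there are no other edges. Put $J_r=\bigcup_{j<r}X_{j,r}$. The graph has $R^{O(1)}$ vertices. Layer 0 starts in a beeping state, and all other vertices start independently from $\nu$.

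**The script.** The feedback "at time $t$" is the bit used in the move from time $t$ to time $t+1$. Put $\tau_0=0$ and $\theta_0=1$. For $r\ge1$ in turn, let $w_r(t)=1$ if some scripted vertex of $J_r$ beeps at time $t$, and $w_r(t)=0$ otherwise.

Let $\tau_r$ be the least $t$ at which a vertex started from $\nu$, with feedback $w_r(0),\dots,w_r(t-1)$, beeps with positive probability. Let $\theta_r$ be that probability.

The jammers of layer $r$ receive $w_r(t)$ at times $t<\tau_r$, and 1 at times $t\ge\tau_r$. The silencers and $z$ have only jammers as neighbours, and they receive the feedback that those jammers produce. Consequently, almost surely no vertex of $V_r$ beeps before $\tau_r$, and all of $V_r$ receives $w_r$ until then.

The words $w_1,\dots,w_{r-1}$ do not depend on the random variables or initial states of $J_r$. Given these words, the vertices of $J_r$ therefore have independent trajectories.

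For $t\ge\tau_j$, let $a_j(t)$ be the conditional probability, given $w_j$, that a jammer of layer $j$ is live at time $t$. By (F3) and (F4),
$$a_j(\tau_j)\ge\theta_j,\qquad a_j(t+1)\ge\pi a_j(t),\qquad a_j(t+u)\le\rho(u)a_j(t).\tag{2}$$
For $t\ge\tau_{r-1}$, the conditional expected number of live vertices in $J_r$ is
$$\Lambda_r(t)=\sum_{j<r}k_{r-j}\,a_j(t).$$
Let $u_r$ be the first time $t\ge\tau_{r-1}$ with $\Lambda_r(t)<R$.

**Lemma 6.** With probability $1-o(1)$ as $R\to\infty$, the following hold for all $1\le r\le R+1$:
$$\tau_{r-1}+W<u_r\le\tau_{r-1}+H,\qquad u_r<\tau_r\le u_r+D,\qquad\theta_r\ge g,$$
and $w_r(t)=1$ for all $t<u_r$.

In words, the layers wake in order, and each wakes with a beeping probability that is at least inverse polynomial in $R$.

*Proof.* We use induction on $r$. Condition on $w_1,\dots,w_{r-1}$, and suppose that the assertions hold for all smaller indices.

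By (2), $\Lambda_r(t)\ge k_1g\pi^W\ge R$ for $\tau_{r-1}\le t\le\tau_{r-1}+W$. Also, $\Lambda_r(\tau_{r-1}+H)\le(R+1)k_q\rho(H)<R$. This gives the bounds on $u_r$. In particular, $u_r\le R^2$ for large $R$.

We claim that at each time $t<u_r$, the expected number of beeping vertices in $J_r$ is at least $\pi^\kappa R$. Let $j\le r-1$ be the largest index with $\tau_j\le t$. If $t<\tau_j+\kappa$, then by (F1) the set $X_{j,r}$ alone contributes at least $k_1g\pi^\kappa\ge\pi^\kappa R$. Otherwise put $t'=t-\kappa\ge\tau_j$. By (F3), it suffices to show that
$$\sum_{i\le j}k_{r-i}\,a_i(t')\ge R.\tag{3}$$
If $j=r-1$, this holds by the definition of $u_r$.

If $j<r-1$, then $t'<\tau_{j+1}\le u_{j+1}+D$. We have $\Lambda_{j+1}\ge R$ on $[\tau_j,u_{j+1}-1]$, and $\Lambda_{j+1}$ retains at least a fraction $\pi$ of its value in each step. Hence $\Lambda_{j+1}(t')\ge\pi^DR$.

For $i\le j+1-q$ we have $t'-\tau_i\ge(q-1)W$. By (1) and (2), these terms contribute at most $\pi^DR/2$ to $\Lambda_{j+1}(t')$. For each remaining $i\le j$, we have $k_{r-i}\ge Kk_{j+1-i}$. The left side of (3) is therefore at least $K\pi^DR/2\ge R$, and the claim follows.

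By independence, $w_r(t)=1$ for all $t<u_r$, except with probability at most $R^2\exp(-\pi^\kappa R)$. By (2), the expected number of live vertices in $J_r$ at time $u_r+D-\kappa$ is at most $R\rho(D-\kappa)\le R^{-2}$. Except with that probability, $w_r$ vanishes from this time on.

Suppose that neither exception occurs. A vertex started from $\nu$ with feedback $w_r$ has law $\nu$ up to time $u_r$, so $\tau_r>u_r$. By (F2), $\tau_r\le u_r+D$. Some path of positive probability and of length at most $D$ thus leads from the support of $\nu$, at time $u_r$, to $B$ at time $\tau_r$. Hence $\theta_r\ge\nu_{\min}\pi^D=g$. The exceptional probabilities sum to $o(1)$ over $r\le R+1$. ∎

**Validity of the script.** By (F3) and the choice of $H$, with probability $1-o(1)$ the conclusions of Lemma 6 hold and, for every $j$, all jammers of layer $j$ are dormant from time $\tau_j+H$ on. Condition on scripted jammer trajectories with these properties. The vertices of $Y_j$ are then independent, and their feedback is 0 from time $\tau_j+H$ on.

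Each vertex of $Y_j$ beeps at time $\tau_j$ with probability $\theta_j\ge g$. By (F1) for $t\le\tau_j+H+\kappa$, and by (F2) afterwards, it beeps at any given time $t\ge\tau_j$ with probability at least $g\pi^{H+\kappa}$. So all of $Y_j$ is silent at such a time with probability at most $e^{-R}$. With probability $1-o(1)$, every $Y_j$ therefore contains a beeping vertex at all times in $[\tau_j,R^2]$.

The script is then valid up to time $R^2$. Indeed, the neighbours of a jammer in $X_{j,r}$ are $J_j$, $Y_j$ and $V_r$. Before $\tau_j$, the last two sets are silent because $\tau_j<\tau_r$, so its feedback is $w_j$. From $\tau_j$ on, its feedback is 1 because of $Y_j$.

**Conclusion.** Since $u_{R+1}>R$, the vertex $z$ is dormant at time $R$, so it does not claim membership then. At time $\tau_R+H\in[R,R^2]$, all its neighbours are dormant and do not claim membership. If the execution had stabilized at time $R$, then $z$ would also not claim membership at time $\tau_R+H$, contradicting maximality. Hence $T_{\rm syn}(n)>R$ for all $n\ge R^C$, where $C$ depends only on the algorithm. ∎

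## 7 Proofs of the Upper Bounds

In both algorithms, a vertex cannot turn black while it has a black neighbour. A black vertex with no black neighbour is called *fixed*, and it remains fixed forever. A vertex $z$ is *resolved* if $N[z]$ contains a fixed vertex. Once all vertices are resolved, the execution has stabilized.

### 7.1 Proof of Theorem 4

A *trial* is an activation of a white vertex with feedback 0. Its *weight* is the probability of turning black, and it is an *attempt* if the vertex does turn black.

A *rival* of a trial of $y$ is a neighbour that attempts in the same step and whose next activation is not earlier than that of $y$. Because the daemon is oblivious, the rivals are determined by the outcome of that step. An attempt with no rival is *winning*. A trial with no rival that is not an attempt is *promoted*. We use three observations.

- (O1) After a winning attempt, $y$ stays black forever and is fixed by its next activation. Each black neighbour attempted in the same step, is activated earlier, and then turns white.
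- (O2) If a trial of $y$ has a rival, then $y$ receives feedback 1 at its next activation.
- (O3) At its next activation, a black vertex either turns white or is fixed.

**Lemma 7.** Fix $z$ and condition on the past of a step. Let $A$ be the event that $N[z]$ contains a winning attempt in this step. Let $\Sigma$ be the total weight of the promoted trials in $N[z]$ in this step. Then $\mathbb E[\Sigma\,\mathbf 1_{A^c}]\le\Pr(A)$.

*Proof.* An outcome $\omega$ is the set of vertices that attempt, and it has a product law. Suppose $\omega\notin A$ has positive probability, and $y\in N[z]$ is promoted in $\omega$ with weight $p_y$. Then $\Pr(\omega\cup\{y\})\ge p_y\Pr(\omega)$.

In $\omega\cup\{y\}$, the attempt of $y$ is winning, and every other attempt in $N[z]$ still has a rival. So $y$ is the unique winner in $N[z]$, and the map $(\omega,y)\mapsto\omega\cup\{y\}$ is an injection into $A$. Summing over $(\omega,y)$ proves the lemma. ∎

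Consider the window formed by the first $10L+21$ rounds. A trial is *initial* if it is the first activation of its vertex. Let $\sigma_z$ be the first step with a winning attempt in $N[z]$.

Let $\alpha_z$ be the expected number of non-initial attempts in $N[z]$ that occur in the window at steps $t\le\sigma_z$. It equals the expected total weight of the corresponding trials. Put $\alpha=\max_z\alpha_z$, which is finite.

By (O2), a non-initial trial at a level $i\ge1$ directly follows a promoted trial of the same vertex. That trial has half the weight and occurs strictly before $\sigma_z$. Summing Lemma 7 over the steps $t\le\sigma_z$, we find that the levels $i\ge1$ contribute at most 2 to $\alpha_z$.

Next consider two consecutive level-0 trials of a vertex $y$, at steps $t_1<t_2$. The vertex receives feedback 1 in between, so some neighbour attempts at a step in $[t_1,t_2)$. Moreover $t_2\le\sigma_y$, by (O1). The neighbours of $y$ make at most $\Delta$ initial attempts. Hence $y$ makes at most $1+\Delta+\alpha$ level-0 trials in the window, in expectation. Since $2^L\ge2(\Delta+1)^2$,
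$$\alpha\le2+(\Delta+1)2^{-L}(1+\Delta+\alpha)\le\tfrac52+\tfrac\alpha2 .$$
Thus $\alpha\le5$. With probability at least $1/2$, at most 9 attempts are counted for $z$.

On this event, we claim that $z$ is resolved by the end of round $10L+22$. If $\sigma_z$ lies in the window, this follows from (O1). Suppose instead that $\sigma_z$ lies beyond the window and that $z$ is unresolved at its end.

By (O3), every black vertex of $N[z]$ then turns white at its next activation in the window. Initially black vertices and initial attempts affect only rounds 1 and 2. Each other attempt affects at most two consecutive rounds. So at least $10L+1$ of the rounds $3,\dots,10L+21$ have no black vertex in $N[z]$ at any time, and these rounds form at most 10 runs.

One run has length at least $L+1$. In it, $z$ makes $L+1$ consecutive trials without an attempt. This is impossible, because the weight at level $L$ is 1.

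The claim holds from every configuration and for every oblivious daemon. Repeating it $\lceil2\log_2n\rceil$ times and taking a union bound over $z$ proves the theorem. ∎

### 7.2 Proof of Theorem 5

A black vertex that is not fixed is *contested*. Two adjacent black vertices either turned black in the same step or have been black since time 0.

A *conflict* is a component of size at least 2 of the subgraph induced by the vertices that turn black in a step, or by the initially black vertices. It is *born* at that time. Its *survivors* are those of its vertices that have remained black since its birth. Each contested vertex is a survivor of a conflict.

Just before a step, call a vertex *light* if it has at most $d=1/(4p)$ unresolved neighbours. A conflict born in that step is *light* if it contains a light vertex, and *heavy* otherwise.

**Light conflicts.** Condition on the past of a step. Let $U$ be the set of activated white vertices with feedback 0. All of them are unresolved. For $x\in U$, let $y_1,\dots,y_{m_x}$ be its light neighbours in $U$. A light conflict is born with probability at most $\sum_{x\in U}p\min(1,pm_x)$.

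As in Luby's analysis [11], consider the disjoint events that $y_i$ turns black while $y_1,\dots,y_{i-1}$ and the neighbours of $y_i$ do not. For $i\le d+1$, the $i$th event has probability at least $p(1-2pd)=p/2$, and it resolves $x$. So $x$ becomes resolved with probability at least $\frac18\min(1,pm_x)$.

The probability of a light birth is therefore at most $8p$ times the expected number of vertices resolved in the step. If $N_1$ is the number of steps with a light birth, summing over the steps gives $\mathbb EN_1\le8pn$.

**Heavy conflicts.** Track the first heavy conflict until one of its survivors is fixed (a success) or none remains (a failure). Then track the first heavy conflict born at a later step, and so on, breaking ties in a fixed way. Each tracking ends almost surely.

Suppose that the tracked conflict has $m\ge2$ survivors. A failure in the next step requires that all of them be activated, and it then has probability $2^{-m}$. In that case exactly one survivor remains with probability $m2^{-m}$, and this is a success. Each tracked conflict therefore succeeds with conditional probability at least $2/3$, as in the analysis of cliques in [9].

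A success resolves more than $d$ vertices that were unresolved just before the birth, and the tracking periods are disjoint. So there are at most $4pn$ successes, and the number $N_2$ of tracked conflicts satisfies $\mathbb EN_2\le6pn$.

**Counting rounds.** Put $K=\lceil4\log_2n\rceil$ and $R=\lceil172Kpn+(2/p)\ln n\rceil$. Then $R=O(n\log n)$. A given vertex stays contested throughout $K$ given consecutive rounds with probability at most $2^{-K}$. With probability $1-o(1)$, this happens for no vertex and no such block beginning by round $R+1$.

Call a round *dirty* if a contested vertex is present at any time in it. On the preceding event, a conflict born in round $r\le R$ can make only the rounds $r,\dots,r+K$ dirty. Every heavy conflict is born during a tracking period. The number of dirty rounds among the first $R$ is therefore at most
$$K+(K+1)N_1+(2K+1)N_2 .$$
This quantity has expectation at most $43Kpn$, because $pn\ge1$. By Markov's inequality, with probability at least $3/4-o(1)$ at least $(2/p)\ln n$ of the first $R$ rounds are not dirty.

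Call an activation of a white vertex $v$ *unopposed* if its feedback is 0 and no neighbour turns black in that step. This event does not depend on the coin of $v$ in that step, so each unopposed activation fixes $v$ with conditional probability $p$.

If $v$ is unresolved at the end of a round that is not dirty, it had an unsuccessful unopposed activation in that round. The probability that some vertex has at least $(2/p)\ln n$ such activations is at most $n\cdot n^{-2}$. Hence all vertices are resolved by the end of round $R$ with probability at least $3/4-o(1)$. Since $R=O((np+1/p)\log n)$, the theorem follows. ∎

## 8 Conclusions

We have shown that in unsynchronized beeping networks, knowledge of the network makes an exponential difference to the time needed to recover an MIS. A degree bound gives polylogarithmic time against an oblivious daemon. Without knowledge the time is nearly linear, and against an adaptive daemon knowing $n$ reduces it only to about $\sqrt n$.

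For finite-state algorithms, an arbitrarily small probability of missing a step already forces polynomial time. A fast synchronous algorithm without knowledge would therefore need infinitely many states, or a beeping state that some feedback surely silences. Our proofs do not exclude such an algorithm, and they do not cover models with several signals.

## References

[1] Y. Afek, N. Alon, Z. Bar-Joseph, A. Cornejo, B. Haeupler and F. Kuhn. Beeping a maximal independent set. *Distributed Computing* 26(4):195–208, 2013.

[2] Y. Afek, N. Alon, O. Barad, E. Hornstein, N. Barkai and Z. Bar-Joseph. A biological solution to a fundamental distributed computing problem. *Science* 331:183–185, 2011.

[3] L. Brinker, Y. Emek and O. Louidor. Self-stabilizing algorithms in the uniform port model. arXiv:2607.08244, 2026.

[4] A. Cornejo and F. Kuhn. Deploying wireless networks with beeps. *DISC*, 2010.

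[5] E. W. Dijkstra. Self-stabilizing systems in spite of distributed control. *Communications of the ACM* 17(11):643–644, 1974.

[6] Y. Emek and E. Keren. A thin self-stabilizing asynchronous unison algorithm with applications to fault tolerant biological networks. *PODC*, 2021.

[7] Y. Emek and R. Wattenhofer. Stone age distributed computing. *PODC*, 2013.

[8] G. Giakkoupis, V. Turau and I. Ziccardi. Self-stabilizing MIS computation in the beeping model. *DISC*, 2024.

[9] G. Giakkoupis and I. Ziccardi. Distributed self-stabilizing MIS with few states and weak communication. *PODC*, 2023.

[10] P. Jeavons, A. Scott and L. Xu. Feedback from nature: simple randomised distributed algorithms for maximal independent set selection and greedy colouring. *Distributed Computing* 29:377–393, 2016.

[11] M. Luby. A simple parallel algorithm for the maximal independent set problem. *SIAM Journal on Computing* 15(4):1036–1053, 1986.

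[12] B. Yongacoglu, G. Arslan and S. Yüksel. Unsynchronized decentralized Q-learning: two timescale analysis by persistence. arXiv:2308.03239, 2023.
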